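\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[margin=27mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\last}{last}

\title{Impartial evaluation of risky infinite utility streams\\ is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

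\begin{document}

\maketitle

\begin{abstract}
The Axiom of Choice yields complete, impartial, utilitarian rankings of all bounded utility streams, namely the linear extensions of the Ces\`aro average. This paper shows that the Axiom of Choice no longer suffices when the streams are risky. The existence of a complete ranking satisfying finite anonymity, a uniform ex ante Pareto principle, and statewise dominance can be neither proved nor refuted in ZFC, the standard axioms of mathematics. Such a ranking exists under the Continuum Hypothesis. We construct a model of ZFC in which every complete ranking satisfying the last two principles discounts the future, and every impartial quasi-ordering satisfying them gives a veto to each infinite collection of suitably long eras. A version of the impossibility uses neither expected utility nor additivity. It covers every ordering that respects uniform improvements for all but finitely many generations.
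\end{abstract}

\section{Introduction}
\label{sec_intro}

The consequences of a climate or energy policy reach indefinitely many generations, and they are not known when the policy is chosen. Welfare economics has a classical position on each of these two features. On the first, \citet{ramsey1928} held that a generation should not count for less because it comes later. On the second, the tradition of \citet{harsanyi1955} asks society to respect the unanimous ex ante interests of its members and to be rational in the face of risk. For a finite population these positions fit together: the expected average utility satisfies them all. This paper asks whether they still fit together over an infinite horizon.

Without risk the situation is well understood. \citet{nakamura2025} axiomatizes the orderings of bounded streams $\bu=(u_1,u_2,\ldots)$ that are represented by a linear function $W$ with
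\begin{equation}
\label{eq_ces}
\liminf_{T\to\infty}\frac1T\sum_{t=1}^T u_t\ \le\ W(\bu)\ \le\ \limsup_{T\to\infty}\frac1T\sum_{t=1}^T u_t .
\end{equation}
He obtains such functions from the Hahn--Banach theorem and leaves open whether the Axiom of Choice is needed. Known results show that some form of choice is needed.\footnote{Such a $W$ defines a finitely additive probability on $\N$ that vanishes on finite sets. There is none if every set of reals has the Baire property; see \citet{pincus1974} and \citet{shelah1984}.} This is a familiar pattern in intergenerational ethics. The desired criterion exists, although it cannot be written down.

We show that under risk even existence is in doubt. Our main result (Theorem~\ref{thm_main}) concerns a complete and transitive ranking of bounded random streams with three properties. It is indifferent to finite permutations of generations. It prefers a policy that raises every generation's expected utility by at least a fixed margin. It weakly prefers a policy whose outcome it weakly prefers in every state of the world. \emph{The existence of such a ranking is independent of ZFC}, that is, of set theory including the full Axiom of Choice. The only source of risk is a sequence of coin tosses. If we give up completeness or any one of the three properties, an explicit formula meets the remaining requirements.

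The substance of the theorem is its negative half. We isolate a combinatorial statement, the \emph{rare event principle}, and prove that it is consistent with ZFC (Theorem~\ref{thm_con}). Under this principle every ranking with the three properties is severely incomplete. Given a status quo, time can be divided into eras so that a small loss sustained throughout infinitely many eras is never compensated by bounded gains elsewhere (Theorem~\ref{thm_veto}). This conclusion does not depend on utilitarianism. Expected utility can be replaced by first-order stochastic dominance, provided that the ranking respects uniform improvements for all but finitely many generations. The impossibility therefore reaches the nonlinear Ces\`aro orderings as well.

Finally, we ask what Harsanyi's principles imply when impartiality is not imposed. Under the rare event principle they force summable welfare weights (Theorem~\ref{thm_disc}). Thus ZFC does not decide whether a planner who accepts Harsanyi's principles must discount the future.

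Section~\ref{subsec_lit} reviews earlier work, and Section~\ref{sec_def} fixes notation. Section~\ref{sec_eras} introduces the rare event principle, and Section~\ref{sec_ax} lists the axioms. Section~\ref{sec_main} contains the theorems, and Section~\ref{sec_conc} concludes. The Appendix proves two observations, shows that no axiom is redundant, and gives the consistency proof. Forcing is used only in Appendix~\ref{app_con}.

\subsection{Related Literature}
\label{subsec_lit}

The conflict between impartiality and efficiency over an infinite horizon goes back to \citet{diamond1965} and \citet{basu2003}; see \citet{pivatofleurbaey2024} for a survey. \citet{svensson1980} used the Axiom of Choice to obtain a complete, finitely anonymous, strongly Paretian ordering. \citet{zame2007} and \citet{lauwers2010} proved that no such ordering is constructive, and \citet{fatalini2026} study how little choice equitable orderings require. These papers concern objects that exist in ZFC and may fail to exist in weaker theories. Our independence result is relative to ZFC itself. Ces\`aro criteria for sure streams are characterized by \citet{lauwers1998}, \citet{pivato2022}, \citet{li2024}, and \citet{nakamura2025}.

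\citet{zhou1997} extends Harsanyi's theorem to infinite societies. \citet{fleurbaey2009} shows, for finite populations, that statewise dominance can replace the assumption that society maximizes expected utility. Our Lemma~\ref{lem_rep} is an argument of this kind. \citet{mccarthy2020} study aggregation without expected utility. \citet{hong2025} derive outright contradictions between ex ante Pareto and statewise dominance in infinite populations. Their Pareto principles respond to improvements that have no uniform margin (cf.\ Remark~\ref{rem_strong}). We consider the uniform principle that underlies the Ces\`aro criteria, for which no contradiction can be derived in ZFC.

The closest mathematical results concern generalized limits. Under the Continuum Hypothesis, Mokobodzki constructed \emph{medial limits}, which are universally measurable and commute with expectations \citep{meyer1973}. \citet{larson2009} proved that consistently there are none. His theorem does not settle our question, because our axioms do not make social welfare measurable (Remark~\ref{rem_meas}). For limits along ultrafilters, statewise dominance is closely related to the \emph{measure-centering} property \citep{fremlin2010}. Ramsey ultrafilters have this property, and the positive half of our theorem is an application of that known idea. Consistently no free ultrafilter has it \citep{shelah1998nwd,cancino2022}. The negative half of our theorem has to exclude all generalized limits compatible with statewise dominance, whether or not they are measurable or given by an ultrafilter. It also has to exclude orderings with no linear structure at all.

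Our forcing is a variant of that of \citet{miller1984}, and the proof that it preserves P-points follows his. The idea of combining Miller forcing with a submeasure while preserving P-points is due to \citet{cancino2022}. The treatment of groupwise dense families adapts the method of \citet{blass1989}; see also \citet{blass2010}. The events $H_i$ below are modeled on an ideal of \citet{solecki2000}. We prove all the properties of the forcing that we use.

\section{Definitions and Notations}
\label{sec_def}

Generations are indexed by $\N=\{1,2,\ldots\}$, and all intervals are intervals of integers. The set of bounded utility streams is $\ell^\infty$. We write $\one_A$ for the indicator stream of $A\subseteq\N$, $\one$ for $\one_\N$, and $\mu_T(\bu)=\frac1T\sum_{t\le T}u_t$. A \emph{mean} is a linear function $W:\ell^\infty\to\mathbb R$ with $\inf_t u_t\le W(\bu)\le\sup_t u_t$. A \emph{linear Ces\`aro ordering} is an ordering of $\ell^\infty$ represented by a mean that satisfies \eqref{eq_ces}.

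The set of states is $\Omega=\{0,1\}^\N$, with the probability $\Pr$ of independent fair coin tosses. A \emph{prospect} is a uniformly bounded sequence $\bU=(U_1,U_2,\ldots)$ of real Borel functions on $\Omega$, and $\cP$ is the set of prospects. The outcome of $\bU$ in state $s$ is the stream $\bU(s)=(U_t(s))_{t}$. Its stream of expected utilities is $\E\bU=(\E U_t)_{t}$. A stream is identified with the prospect that yields it in every state, so that $\ell^\infty\subseteq\cP$. A random variable $X$ \emph{stochastically dominates} $Y$ if $\Pr(X>x)\ge\Pr(Y>x)$ for all real $x$.

A \emph{quasi-ordering} $\succsim$ is a reflexive and transitive relation, and an \emph{ordering} is a complete quasi-ordering. Strict preference and indifference are written $\succ$ and $\sim$.

We work in ZFC unless stated otherwise. CH denotes the Continuum Hypothesis. A statement is \emph{independent of ZFC} if ZFC neither proves nor refutes it. Such claims presuppose, as always, that ZFC is consistent.

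\section{Eras and Rare Events}
\label{sec_eras}

An \emph{era partition} is a partition of $\N$ into consecutive nonempty finite intervals $I_1,I_2,\ldots$, called \emph{eras}. The two observations below are proved in Appendix~\ref{app_obs}.

\begin{observation}
\label{obs_coarse}
For any era partitions $\Pi_1,\Pi_2,\ldots$ there is an era partition $\Pi$ such that, for each $n$, all but finitely many eras of $\Pi$ contain an era of $\Pi_n$.
\end{observation}

The second observation provides two sequences of rare events. Those in the first sequence are less likely, yet they keep recurring in every state. Those in the second eventually stop in every state.

\begin{observation}
\label{obs_events}
There are events $H_i,L_i\subseteq\Omega$ $(i\in\N)$ such that:
\begin{enumerate}
\item $H_i$ and $L_i$ depend only on the first $i$ tosses, and $\Pr(H_i)\le\Pr(L_i)$;
\item every state belongs to only finitely many $L_i$;
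\item every finite set of states is contained in $H_i$ for infinitely many $i$.
\end{enumerate}
\end{observation}

We fix the explicit events constructed in the proof. A family $\cA$ of subsets of $\N$ is \emph{groupwise dense} if
\begin{enumerate}
\item[(a)] whenever $A\in\cA$ and $A'\setminus A$ is finite, $A'\in\cA$; and
\item[(b)] for every era partition, the union of some infinite collection of its eras belongs to $\cA$.
\end{enumerate}
In our application, $\cA$ consists of the sets of generations on which society is willing to impose a loss in return for gains to the others.

\begin{description}
\item[Rare Event Principle (REP).] For every groupwise dense family $\cA$ there is an era partition $(I_i)_{i\in\N}$ such that
\[
\bigcup\{I_i: s\notin H_i\}\in\cA\qquad\text{for every }s\in\Omega .
\]
\end{description}

To interpret this, let era $i$ gain if $H_i$ occurs and lose otherwise. Distant generations are then almost certain to lose. REP says that the eras can be chosen so that, in every state, society accepts the resulting pattern of losses.

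\section{Axioms for Social Welfare Orderings}
\label{sec_ax}

Let $\succsim$ be a quasi-ordering on $\cP$. The first two axioms involve only sure streams. Each expresses the view that early generations deserve no priority.

\begin{description}
\item[Finite Anonymity.] If $\bv\in\ell^\infty$ is obtained from $\bu$ by permuting finitely many generations, then $\bu\sim\bv$.
\item[Tail Pareto.] For $\bu,\bv\in\ell^\infty$, if there is $\varepsilon>0$ such that $u_t\ge v_t+\varepsilon$ for all but finitely many $t$, then $\bu\succ\bv$.
\end{description}

\textit{Tail Pareto} is the tail-monotonicity of \citet{sakai2016} and \citet{nakamura2025}. Every ordering of $\ell^\infty$ characterized in the latter paper, linear or not, satisfies it.

The next two axioms respect the ex ante interests of the generations.

\begin{description}
\item[Ex Ante Expected Pareto.] For $\bU,\bV\in\cP$, if there is $\varepsilon>0$ such that $\E U_t\ge\E V_t+\varepsilon$ for all $t$, then $\bU\succ\bV$.
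\item[Ex Ante Stochastic Pareto.] For $\bU,\bV\in\cP$, if there is $\varepsilon>0$ such that $U_t$ stochastically dominates $V_t+\varepsilon$ for all $t$, then $\bU\succ\bV$.
\end{description}

The first implies the second. The second presupposes no particular attitude toward risk.

The last axiom is a minimal requirement of social rationality. Its premise has to hold in every state, not merely almost surely.

\begin{description}
\item[Statewise Dominance.] For $\bU,\bV\in\cP$, if $\bU(s)\succsim\bV(s)$ for all $s\in\Omega$, then $\bU\succsim\bV$.
\end{description}

We assume no continuity, additivity, measurability, or numerical representation.

\begin{remark}
\label{rem_strong}
The Pareto axioms cannot be strengthened to their strong forms. The following example is in the spirit of \citet{hong2025}. Partition $\N$ into sets $C_0,C_1,\ldots$ with $|C_0|=2$ and $|C_n|=2^n$ for $n\ge1$. If the first $1$ occurs at toss $k$, let $\bV(s)=\one_{C_k}$ and $\bU(s)=\one_{C_0\cup\cdots\cup C_{k-1}}$. If no $1$ occurs, let both be zero. In each state the outcomes differ by a finite permutation, so \textit{finite anonymity} and \textit{statewise dominance} give $\bU\sim\bV$. But the members of $C_0$ gain almost surely from $\bU$, and everyone else faces the same lottery under both prospects.
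\end{remark}

\section{Main Results}
\label{sec_main}

\subsection{Independence from ZFC}

\begin{theorem}
\label{thm_main}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item Some ordering on $\cP$ satisfies \textit{tail Pareto}, \textit{ex ante stochastic Pareto}, and \textit{statewise dominance}.
\item Some ordering on $\cP$ satisfies \textit{finite anonymity}, \textit{ex ante expected Pareto}, and \textit{statewise dominance}.
\item Some linear Ces\`aro ordering extends to an ordering on $\cP$ that satisfies \textit{ex ante expected Pareto} and \textit{statewise dominance}.
\end{enumerate}
\end{theorem}

We will show that $(3)\Rightarrow(2)\Rightarrow(1)$, that CH implies (3), and that REP refutes (1). The implication $(2)\Rightarrow(1)$ uses a veil of ignorance.

\begin{lem}
\label{lem_veil}
A quasi-ordering on $\cP$ that satisfies \textit{finite anonymity}, \textit{ex ante expected Pareto}, and \textit{statewise dominance} satisfies \textit{tail Pareto}.
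\end{lem}

\begin{proof}
Let $u_t\ge v_t+\varepsilon$ for all $t>T$. Choose $N=2^j>T$ with $\mu_N(\bu)\ge\mu_N(\bv)+\varepsilon/2$. Use the first $j$ tosses to draw a uniformly distributed cyclic shift of the generations $1,\ldots,N$. Applying it to $\bu$ and $\bv$ gives prospects $\bU$ and $\bV$. By \textit{finite anonymity} and \textit{statewise dominance}, $\bU\sim\bu$ and $\bV\sim\bv$. For $t\le N$ we have $\E U_t=\mu_N(\bu)$ and $\E V_t=\mu_N(\bv)$, and later generations are unaffected. Hence $\E U_t\ge\E V_t+\varepsilon/2$ for all $t$. Therefore $\bU\succ\bV$ and $\bu\succ\bv$.
\end{proof}

Call a mean $W$ \emph{risk-consistent} if, for every $\bZ\in\cP$,
\begin{equation}
\label{eq_R}
W(\bZ(s))\ge0\ \text{ for all }s\in\Omega\quad\Longrightarrow\quad W(\E\bZ)\ge0 .
\end{equation}
For any mean $W$, the ordering represented by $\bU\mapsto W(\E\bU)$ satisfies \textit{ex ante expected Pareto}. Taking $\bZ=\bU-\bV$ shows that it satisfies \textit{statewise dominance} if and only if $W$ is risk-consistent.

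We use two known facts about Ramsey (selective) ultrafilters. They exist under CH. If $\cU$ is one and $\mathcal T$ is an analytic family of infinite subsets of $\N$, then there is $X\in\cU$ such that either all or none of the infinite subsets of $X$ belong to $\mathcal T$ \citep{mathias1977}.

\begin{prop}
\label{prop_exist}
If $\cU$ is a Ramsey ultrafilter, then $W(\bu)=\lim_{T\to\cU}\mu_T(\bu)$ is a risk-consistent mean satisfying \eqref{eq_ces}. In particular, CH implies statement (3).
\end{prop}

\begin{proof}
Only \eqref{eq_R} needs proof. Suppose $W(\E\bZ)<-2\delta<0$, and put $Y_T(s)=\mu_T(\bZ(s))$. Let $\mathcal T$ be the family of infinite $A\subseteq\N$ for which some state $s$ has $Y_T(s)<-\delta$ for all $T\in A$. It is the projection of a Borel set, hence analytic. Take $X\in\cU$ as in Mathias's theorem. After shrinking $X$, we may assume $\E Y_T<-2\delta$ for all $T\in X$.

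By Fatou's lemma, $\E[\liminf_{T\in X}Y_T]\le-2\delta$. So some infinite subset of $X$ belongs to $\mathcal T$, and therefore $X\in\mathcal T$. A state $s$ witnessing this has $W(\bZ(s))\le-\delta$.
\end{proof}

\begin{remark}
\label{rem_meas}
The mean in Proposition~\ref{prop_exist} is not universally measurable \citep{brendle2010}, so our axioms do not imply measurability. Under CH one may instead apply a medial limit to the sequence $(\mu_T(\bu))_T$. The resulting $W$ satisfies $W(\E\bU)=\E[W(\bU)]$, so that society maximizes expected welfare. Theorem~\ref{thm_main} thus remains true if this is added as a requirement.
\end{remark}

\subsection{The Veto of Eras}

The negative half of Theorem~\ref{thm_main} consists of the next two theorems. The first is proved in Appendix~\ref{app_con}.

\begin{theorem}
\label{thm_con}
If ZFC is consistent, then so is ZFC together with REP.
\end{theorem}

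\begin{theorem}
\label{thm_veto}
Assume REP. Let $\succsim$ be a quasi-ordering on $\cP$ that satisfies \textit{tail Pareto}, \textit{ex ante stochastic Pareto}, and \textit{statewise dominance}. For every $\bv\in\ell^\infty$ there is an era partition such that, for all $\bu\in\ell^\infty$ and $\varepsilon>0$:
\begin{enumerate}
\item if $u_t\le v_t-\varepsilon$ throughout infinitely many eras, then $\bu\succsim\bv$ fails;
\item if $u_t\ge v_t+\varepsilon$ throughout infinitely many eras, then $\bv\succsim\bu$ fails.
\end{enumerate}
In particular, $\succsim$ is not complete.
\end{theorem}

The losing eras in part 1 may be arbitrarily sparse, their loss arbitrarily small, and the gain to all other generations arbitrarily large. By Lemma~\ref{lem_veil}, the theorem also applies to every quasi-ordering that satisfies the axioms in Theorem~\ref{thm_main}(2).

\begin{proof}[Proof of Theorem \ref{thm_veto}]
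For $n\in\N$, let $\cA_n$ be the family of sets $A\subseteq\N$ for which some stream $\bu\succsim\bv$ satisfies
\begin{equation}
\label{eq_An}
u_t\le v_t+n\ \text{ for all }t,\qquad u_t\le v_t-\tfrac1n\ \text{ for all but finitely many }t\in A .
\end{equation}
This family has property (a) of Section~\ref{sec_eras}.

\medskip\noindent
Claim. $\cA_n$ is not groupwise dense.

\smallskip
Suppose that it is, and take the era partition $(I_i)$ given by REP. Let $\delta=1/(4n)$. Define two prospects by setting, for $t\in I_i$,
\[
U_t(s)=\begin{cases}v_t+n+\delta& \text{if }s\in H_i,\\ v_t-3\delta&\text{otherwise,}\end{cases}
\qquad
V_t(s)=\begin{cases}v_t+n+2\delta& \text{if }s\in L_i,\\ v_t-2\delta&\text{otherwise.}\end{cases}
\]
Fix a state $s$. The set $A=\bigcup\{I_i:s\notin H_i\}$ belongs to $\cA_n$. If $\bu\succsim\bv$ is a stream as in \eqref{eq_An}, then $U_t(s)\ge u_t+\delta$ for all but finitely many $t$. By \textit{tail Pareto}, $\bU(s)\succ\bu\succsim\bv$. Since $s$ was arbitrary, \textit{statewise dominance} gives $\bU\succsim\bv$.

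Each state $s$ lies in only finitely many $L_i$, so $V_t(s)=v_t-2\delta$ for all but finitely many $t$. The same two axioms give $\bv\succsim\bV$. Hence $\bU\succsim\bV$.

However, $V_t$ and $U_t+\delta$ have the same two possible values, and $\Pr(L_i)\ge\Pr(H_i)$. So $V_t$ stochastically dominates $U_t+\delta$ for every $t$. By \textit{ex ante stochastic Pareto}, $\bV\succ\bU$. This contradiction proves the claim.

\medskip
By the claim, there is an era partition $\Pi_n$ such that no union of infinitely many of its eras belongs to $\cA_n$. Define $\bU\succsim^*\bV$ to mean $-\bV\succsim-\bU$. The quasi-ordering $\succsim^*$ satisfies the same three axioms. Applying the claim to $\succsim^*$ and $-\bv$ gives partitions $\Pi_n^*$. Let $\Pi$ be obtained from all the $\Pi_n$ and $\Pi_n^*$ by Observation~\ref{obs_coarse}.

Suppose that $\bu\succsim\bv$ and that $u_t\le v_t-\varepsilon$ on a union $A$ of infinitely many eras of $\Pi$. For large $n$, \eqref{eq_An} holds, so $A\in\cA_n$. But $A$ contains infinitely many eras of $\Pi_n$, and their union belongs to $\cA_n$ by (a). This contradicts the choice of $\Pi_n$ and proves part 1. Part 2 is part 1 for $\succsim^*$, $-\bu$, and $-\bv$.

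Finally, the stream that equals $v_t+1$ in even-numbered eras and $v_t-1$ in odd-numbered eras is not comparable with $\bv$.
\end{proof}

The prospects in this proof are simple. Each generation has at most two possible utility levels, and the level of generation $t$ is determined by the first $t$ tosses. The theorem therefore holds even if only such prospects are ranked.

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\bv$ is a finite permutation of $\bu$, then $\mu_T(\bu-\bv)=0$ for large $T$. So linear Ces\`aro orderings satisfy \textit{finite anonymity}, and (3) implies (2). By Lemma~\ref{lem_veil}, (2) implies (1). By Proposition~\ref{prop_exist}, all three statements hold under CH, which is consistent with ZFC by G\"odel's theorem. By Theorem~\ref{thm_veto}, all three fail under REP, which is consistent with ZFC by Theorem~\ref{thm_con}.
\end{proof}

\begin{remark}
\label{rem_baire}
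REP also holds, with dependent choice in place of the Axiom of Choice, if every set of reals has the Baire property. A family of subsets of $\N$ is meager if and only if there are a set $x$ and an era partition such that each member agrees with $x$ on only finitely many eras \citep[Section~5]{blass2010}. It follows that a groupwise dense family is not meager. Being invariant under finite changes, it is then comeager. Apply the same characterization to its complement and use (a). We obtain a partition such that the family contains every set that omits infinitely many eras. By Observation~\ref{obs_events}(3), this partition is as REP requires. So Theorem~\ref{thm_con} says that a limitation on constructive criteria can hold for all criteria, even when the Axiom of Choice is available.
\end{remark}

\subsection{Harsanyi's Principles and Discounting}

We now drop impartiality. Say that an ordering on $\cP$ \emph{discounts the future} if there are weights $p_t\ge0$ with $\sum_t p_t=1$ such that
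\[
\sum_{t}p_t\,\E U_t>\sum_{t}p_t\,\E V_t\quad\Longrightarrow\quad\bU\succ\bV .
\]
The formulation leaves ties open because we have not assumed continuity.

\begin{theorem}
\label{thm_disc}
Under REP, every ordering on $\cP$ that satisfies \textit{ex ante expected Pareto} and \textit{statewise dominance} discounts the future. Under CH this is false. Hence the statement is independent of ZFC.
\end{theorem}

Under REP, then, the two axioms also exclude mixtures of a discounted sum and a generalized limit, such as those proposed by \citet{chichilnisky1996}. The proof uses a representation lemma, which holds in ZFC.

\begin{lem}
\label{lem_rep}
If an ordering on $\cP$ satisfies \textit{ex ante expected Pareto} and \textit{statewise dominance}, then there is a risk-consistent mean $W$ such that $W(\E\bU)>W(\E\bV)$ implies $\bU\succ\bV$.
\end{lem}

\begin{proof}
Put $W(\bu)=\sup\{c:\bu\succsim c\one\}$. By the Pareto axiom, $\inf_t u_t\le W(\bu)\le\sup_t u_t$, and $\bu\succ c\one$ when $c<W(\bu)$. By completeness, $c\one\succ\bu$ when $c>W(\bu)$.

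Let $[\bu,\bv]$ be the prospect that yields $\bu$ or $\bv$ according to the first toss. If $a<W(\bu)$, $b<W(\bv)$, $c<(a+b)/2$, and $\varepsilon>0$, then the two axioms give
\[
\tfrac12(\bu+\bv)+\varepsilon\one\ \succ\ [\bu,\bv]\ \succsim\ [a\one,b\one]\ \succ\ c\one .
\]
Together with the symmetric argument, this yields
\begin{equation}
\label{eq_mid}
W\big(\tfrac12(\bu+\bv)-\varepsilon\one\big)\ \le\ \tfrac12\big(W(\bu)+W(\bv)\big)\ \le\ W\big(\tfrac12(\bu+\bv)+\varepsilon\one\big).
\end{equation}
Let $\bw\in\ell^\infty$ and $d\in\mathbb R$. Substituting $\bu=2\bw$ and $\bv=2(d\pm\varepsilon)\one$ and letting $\varepsilon\to0$, we get $W(\bw+d\one)=\frac12W(2\bw)+d$. Hence $W(2\bw)=2W(\bw)$ and $W(\bw+d\one)=W(\bw)+d$. Now \eqref{eq_mid} shows that $W$ is additive. Since $|W(\bu)|\le\sup_t|u_t|$, it is continuous and therefore linear. Thus $W$ is a mean.

If $W(\E\bU)>c>W(\E\bV)$, then for small $\varepsilon>0$,
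\[
\bU\succ\E\bU-\varepsilon\one\succ c\one\succ\E\bV+\varepsilon\one\succ\bV .
\]
Finally, suppose $W(\bZ(s))\ge0$ for all $s$. For each $\varepsilon>0$, \textit{statewise dominance} gives $\bZ\succsim-\varepsilon\one$, so $W(\E\bZ)\ge-\varepsilon$. This proves \eqref{eq_R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_disc}]
Assume REP, and take $W$ from Lemma~\ref{lem_rep}. Put $p_t=W(\one_{\{t\}})$. For nonnegative $\bu$ we have $W(\bu)\ge\sum_{t\le T}p_tu_t$ for every $T$. So $\sum_tp_t\le1$, and
\[
W'(\bu)=W(\bu)-\sum_tp_tu_t
\]
is a positive linear function that vanishes on finitely supported streams.

We check that $W'$ satisfies \eqref{eq_R}. Let $|Z_t|\le K$ for all $t$, and let $W'(\bZ(s))\ge0$ for all $s$. Let $\bZ^T$ be $\bZ$ with its first $T$ coordinates replaced by zero, and put $r_T=K\sum_{t>T}p_t$. Then $W(\bZ^T(s)+r_T\one)\ge0$ for all $s$, so $W(\E\bZ^T)\ge-r_T$. Consequently $W'(\E\bZ)=W'(\E\bZ^T)\ge-2r_T$, and $r_T\to0$.

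If $W'(\one)>0$, then $W'/W'(\one)$ is a risk-consistent mean. The ordering represented by $\bU\mapsto W'(\E\bU)$ is then complete and satisfies the three axioms of Theorem~\ref{thm_veto}, which is impossible. So $W'(\one)=0$, and positivity gives $W'=0$. This proves the first assertion.

Under CH, the ordering given by Proposition~\ref{prop_exist} is indifferent between $\one_{\{t\}}$ and the zero stream for every $t$. It therefore does not discount the future.
\end{proof}

\section{Concluding Remarks}
\label{sec_conc}

For sure streams, the objection to complete impartial utilitarian criteria has been that they are not constructive. For risky streams, ZFC does not even determine whether there is such a criterion that respects both ex ante interests and statewise dominance. It is consistent that a planner who accepts both principles must either discount the future or leave prospects unranked.

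A planner who wants a provably coherent position can give up one requirement, as in Appendix~\ref{app_ind}, or restrict the risks considered. For example, if $\bZ$ has countably many outcomes, then $\E\bZ$ is their weighted sum, convergent in the sup norm, and every mean satisfies \eqref{eq_R} for $\bZ$. It would be useful to know the largest natural classes of stochastic processes on which the axioms are provably compatible. We also do not know whether the three statements in Theorem~\ref{thm_main} are equivalent in ZFC.

\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{section}{0}
\section*{Appendix}

\section{Proof of the observations in Section \ref{sec_eras}}
\label{app_obs}

\begin{proof}[Proof of Observation \ref{obs_coarse}]
Choose the eras of $\Pi$ successively, making the $i$th long enough to contain an era of each of $\Pi_1,\ldots,\Pi_i$.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs_events}]
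A cylinder of length $m$ is an event that specifies the first $m$ tosses. Let group $k$ consist of all unions of exactly $k$ cylinders of length $2k$. Put $H_1=L_1=\emptyset$, and let $H_2,H_3,\ldots$ list group $1$, then group $2$, and so on, each in lexicographic order. If $H_i$ is listed in group $k$, let $L_i$ be the event that the first $1$ occurs at toss $k$.

Each group has at least two members, so group $k$ starts at an index $i\ge2k$. Moreover $\Pr(H_i)=k4^{-k}\le2^{-k}=\Pr(L_i)$. This gives (1). A state belongs to $L_i$ only for the indices $i$ of at most one group, which gives (2). A set of $n$ states is contained in some member of each group $k\ge n$, which gives (3).
\end{proof}

\section{Independence of the axioms in Theorem \ref{thm_main}}
\label{app_ind}

Each example below satisfies completeness and all five axioms of Section~\ref{sec_ax}, apart from those named.
\begin{itemize}
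\item \textit{Without completeness}: let $\bU\succsim\bV$ if and only if $\liminf_T\mu_T(\E\bU-\E\bV)\ge0$. \textit{Statewise dominance} follows from Fatou's lemma.
\item \textit{Without finite anonymity and tail Pareto}: the ordering represented by $\sum_t2^{-t}\,\E U_t$.
\item \textit{Without the two ex ante Pareto axioms}: the ordering represented by $\E[\liminf_T\mu_T(\bU)]$.
\item \textit{Without statewise dominance}: the ordering represented by $\liminf_T\mu_T(\E\bU)$.
\end{itemize}

\section{Consistency of the rare event principle}
\label{app_con}

We define a forcing $\Q$ that adds an era partition, and we iterate it. Recall that a free ultrafilter $\cU$ on $\N$ is a \emph{P-point} if for any $X_1,X_2,\ldots\in\cU$ there is $Y\in\cU$ such that every $Y\setminus X_n$ is finite. A forcing \emph{preserves P-points} if each P-point of the ground model generates an ultrafilter in the extension.

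\subsection*{The forcing}

A finite set $B\subseteq\N$ is \emph{$n$-large} if every set of at most $n$ states is contained in $H_i$ for some $i\in B$. This is a statement about finitely many cylinders, so it has the same truth value in all the models we consider. By Observation~\ref{obs_events}(3), there are $n$-large sets with arbitrarily large minimum: by the construction above, the indices of any group $k\ge n$ form one. Moreover,
\begin{equation}
\label{eq_large}
\text{if $B\cup B'$ is $2n$-large, then $B$ or $B'$ is $n$-large.}
\end{equation}
Otherwise the union of a counterexample for $B$ and one for $B'$ would be a counterexample for $B\cup B'$.

A \emph{node} is a finite strictly increasing sequence $\sigma$ of positive integers. Its length is $|\sigma|$ and its last entry is $\last\sigma$, with $\last\emptyset=0$. For each $N$, only finitely many nodes have $\last\sigma\le N$. A \emph{tree} is a nonempty set of nodes closed under initial segments. A \emph{successor} of $\sigma$ is an extension of $\sigma$ by one entry.

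Let $B\subseteq\N$ be finite. A \emph{$B$-fan} is a nonempty set $\Phi$ of nodes of a common length $m$, with $B\subseteq[1,m]$, that has the following property. In the tree of initial segments of members of $\Phi$, a node $\sigma$ with $|\sigma|<m$ has infinitely many successors if $|\sigma|+1\in B$, and exactly one otherwise. Nodes of the first kind are the \emph{splitting nodes} of $\Phi$. The fan is \emph{$n$-large} if $B$ is, and it is \emph{above $\rho$} if all its members properly extend $\rho$.

The conditions of $\Q$ are the trees $p$ such that, for every $\rho\in p$ and $n\in\N$, $p$ includes an $n$-large fan above $\rho$. We put $q\le p$ if $q\subseteq p$. The tree of all nodes is a condition, and $|\Q|\le2^{\aleph_0}$. For $\rho\in p$, the tree $p|\rho$ of nodes of $p$ comparable with $\rho$ is a condition. A generic filter thus determines an increasing sequence $g(1)<g(2)<\cdots$ that is a branch of all its members. The \emph{generic eras} are
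\[
I_i=(g(i-1),g(i)],\qquad\text{where }g(0)=0 .
\]

A tree $q$ is \emph{regular} if it arises as follows. Start with $R_0=\{\emptyset\}$. For each $\rho\in R_n$ choose an $(n+1)$-large fan $\Phi_\rho$ above $\rho$, and let $R_{n+1}=\bigcup_{\rho\in R_n}\Phi_\rho$. Let $q$ consist of all initial segments of members of $\bigcup_nR_n$.

A regular tree is a condition, and every condition includes one. The members of $R_n$ are pairwise incomparable, and every infinite branch of $q$ passes through one of them. Hence $\{q|\rho:\rho\in R_n\}$ is predense below $q$. The nodes of $q$ with more than one successor, called its splitting nodes, are exactly the splitting nodes of the fans $\Phi_\rho$. If we prune $q$ by keeping only an infinite set of successors at each splitting node, the result is again regular. Indeed, for each remaining $\rho\in R_n$, what remains of $\Phi_\rho$ is a fan with the same set $B$.

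We use two constructions repeatedly.

\medskip\noindent
\textit{Fusion.} Let $p\in\Q$. While building a regular tree $q$, attach a condition $p_\rho$ to each $\rho\in\bigcup_nR_n$ so that $p_\emptyset\le p$, $\Phi_\rho\subseteq p_\rho$, and $p_{\rho'}\le p_\rho|\rho'$ for $\rho'\in\Phi_\rho$. All fans chosen above $\rho$ then lie in $p_\rho$. Therefore $q\le p$ and $q|\rho\le p_\rho$.

\medskip\noindent
\textit{Spacing.} Let $q$ be regular. For $\tau\in q$, let $\tau^+$ be the shortest splitting node of $q$ that extends or equals $\tau$. Choose $N_0\ge\max\{1,\last(\emptyset^+)\}$. Given $N_j$, choose for each splitting node $\sigma$ with $\last\sigma\le N_j$ a successor $\tau(\sigma,j)\in q$ with $\last\tau(\sigma,j)>N_j$. Then choose $N_{j+1}>N_j$ at least as large as the finitely many numbers $\last(\tau(\sigma,j)^+)$. We are free to exclude finitely many candidates for each $\tau(\sigma,j)$, and to take $N_{j+1}$ as large as we wish.

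For an infinite $J\subseteq\{2,3,\ldots\}$, let $q_J$ be the regular tree obtained by keeping, at each splitting node $\sigma$, only the successors $\tau(\sigma,j)$ with $j\in J$ and $\last\sigma\le N_{j-2}$. Consider any infinite branch of $q_J$. Let $\sigma_0,\sigma_1,\ldots$ be its splitting nodes and $\tau_l=\tau(\sigma_l,j_l)$ their successors on the branch, so that $\sigma_{l+1}=\tau_l^+$. Then $j_l\in J$ and
\begin{equation}
\label{eq_space}
\last\sigma_0\le N_0,\qquad \last\sigma_l\le N_{j_l-2},\qquad N_{j_l}<\last\tau_l\le\last\sigma_{l+1}\le N_{j_l+1}.
\end{equation}
In particular, $j_0<j_1<\cdots$.

\subsection*{Preservation properties}

\begin{lem}
\label{lem_proper}
$\Q$ is proper.
\end{lem}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ with $\Q,p\in M$. List the dense subsets of $\Q$ that belong to $M$ as $D_0,D_1,\ldots$. Carry out a fusion below $p$ with $p_\rho\in D_n\cap M$ for $\rho\in R_n$. This is possible because $p_\rho\in M$ implies $p_\rho|\rho'\in M$. Every $D_n\cap M$ is predense below the resulting tree $q$, so $q$ is $(M,\Q)$-generic.
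\end{proof}

\begin{lem}
\label{lem_fan}
Let $\Phi$ be a $B$-fan.
\begin{enumerate}
\item For any coloring of $\Phi$ with finitely many colors, $\Phi$ includes a monochromatic $B$-fan.
\item Let $x_\rho\subseteq\N$ be given for each $\rho\in\Phi$. There are a $B$-fan $\Phi'\subseteq\Phi$ and sets $X_\sigma\subseteq\N$, one for each splitting node $\sigma$ of $\Phi'$, with the following property. For each $\sigma$ and $N$, all but finitely many successors $\tau$ of $\sigma$ are such that $x_\rho\cap[1,N]=X_\sigma\cap[1,N]$ for every $\rho\in\Phi'$ that extends or equals $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|B|$. If $B$ is empty, $\Phi$ is a singleton and there is nothing to prove. Otherwise let $\sigma$ be the shortest splitting node, with successors $\tau_1,\tau_2,\ldots$. The members of $\Phi$ that extend or equal $\tau_k$ form a $(B\setminus\{\min B\})$-fan $\Phi_k$.

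For (1), make each $\Phi_k$ monochromatic and keep infinitely many of them with the same color.

For (2), use (1) to shrink $\Phi_k$ so that $x_\rho\cap[1,k]$ has a constant value $y_k$ on it. By compactness of $\{0,1\}^\N$, a subsequence of $(y_k)$ converges pointwise to some $X_\sigma$. Keep the corresponding fans $\Phi_k$, and apply the induction hypothesis within each.
\end{proof}

\begin{lem}
\label{lem_ppoint}
$\Q$ preserves P-points.
\end{lem}

\begin{proof}
Let $\cU$ be a P-point, $p\in\Q$, and $\dot X$ a name for a subset of $\N$. We find a condition below $p$ that forces a given member of $\cU$ to be included in $\dot X$ or in its complement.

\medskip\noindent
Step 1. There are a regular $q\le p$ and sets $X_\sigma$, for the splitting nodes $\sigma$ of $q$, such that for all $\sigma$ and $N$,
\begin{equation}
\label{eq_conv}
q|\tau\Vdash\dot X\cap[1,N]=X_\sigma\cap[1,N]\quad\text{for all but finitely many successors $\tau\in q$ of $\sigma$.}
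\end{equation}

Carry out a fusion with $p_\emptyset=p$. Given $\rho\in R_n$, take an $(n+1)$-large fan $\Phi\subseteq p_\rho$ above $\rho$. For each $\rho'\in\Phi$, choose $p_{\rho'}\le p_\rho|\rho'$ forcing $\dot X\cap[1,\last\rho']$ to equal some set $x_{\rho'}$. Let $\Phi_\rho\subseteq\Phi$ and the sets $X_\sigma$ be given by Lemma~\ref{lem_fan}(2).

Let $\tau$ be a successor in $q$ of a splitting node $\sigma$ of $\Phi_\rho$. The conditions $q|\rho'$, for $\rho'\in\Phi_\rho$ extending or equal to $\tau$, are predense below $q|\tau$. Each of them lies below $p_{\rho'}$, and $\last\rho'\ge\last\tau$. Since $\last\tau\ge N$ for all but finitely many $\tau$, \eqref{eq_conv} follows.

\medskip\noindent
Step 2. After shrinking $q$, and possibly replacing $\dot X$ by its complement, we may assume that every $X_\sigma$ belongs to $\cU$.

Call a fan included in $q$ \emph{positive} if $X_\sigma\in\cU$ for all its splitting nodes, and \emph{negative} if $X_\sigma\notin\cU$ for all of them. We claim that above every node of $q$ there is, for each $n$, an $n$-large fan that is positive or negative. Take a $B$-fan in $q$ above the node, with $B$ $2n$-large. Color each member $\rho$ by the set of $i\in B$ such that the initial segment $\sigma$ of $\rho$ of length $i-1$ has $X_\sigma\in\cU$. Pass to a monochromatic $B$-fan, of color $B'$. By \eqref{eq_large}, one of $B'$ and $B\setminus B'$ is $n$-large. At the splitting nodes that correspond to the other set, keep just one successor. This gives the required fan.

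If there are positive $n$-large fans above every node for every $n$, build a regular subtree of $q$ from positive fans. Otherwise there are $\rho_0\in q$ and $n_0$ with no positive $n_0$-large fan above $\rho_0$. Then there are negative $n$-large fans, for all $n\ge n_0$, above $\rho_0$ and above each of its extensions in $q$. Build a regular subtree from these, and replace $\dot X$ and all $X_\sigma$ by their complements. In both cases \eqref{eq_conv} passes to the subtree.

\medskip\noindent
Step 3. Since $\cU$ is a P-point, there is $Y\in\cU$ such that every $Y\setminus X_\sigma$ is finite. Apply the spacing construction to $q$. Using \eqref{eq_conv}, arrange that whenever $\sigma$ is a splitting node with $\last\sigma\le N_j$,
\begin{equation}
\label{eq_choice}
q|\tau(\sigma,j)\Vdash\dot X\cap[1,N_j]=X_\sigma\cap[1,N_j]\qquad\text{and}\qquad Y\setminus X_\sigma\subseteq[1,N_{j+1}].
\end{equation}
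For some $r\in\{0,1,2\}$, the set $J=\{j\ge2: j\equiv r \pmod 3\}$ satisfies
\[
Y':=Y\cap\bigcup_{j\in J}(N_{j-1},N_j]\in\cU .
\]

We show that $q_J\Vdash Y'\subseteq\dot X$. Take a generic filter containing $q_J$, and use the notation of \eqref{eq_space} for the generic branch. Let $t\in Y\cap(N_{j-1},N_j]$ with $j\in J$, and let $l$ be least with $j_l\ge j$. If $l=0$, then $\last\sigma_l\le N_0\le N_{j-2}$. If $l>0$, then $j_{l-1}\le j-3$, and again $\last\sigma_l\le N_{j_{l-1}+1}\le N_{j-2}$. By the second part of \eqref{eq_choice}, $Y\setminus X_{\sigma_l}\subseteq[1,N_{j-1}]$, so $t\in X_{\sigma_l}$. The condition $q|\tau_l$ belongs to the generic filter, and $t\le N_{j_l}$. By the first part of \eqref{eq_choice}, $t$ belongs to the interpretation of $\dot X$.
\end{proof}

\subsection*{The generic eras}

\begin{lem}
\label{lem_generic}
Let $X\subseteq\N$ be infinite and let $\cA$ be groupwise dense, both in the ground model. Then $\Q$ forces the following.
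\begin{enumerate}
\item There is a $1$-large set $B$ such that $I_i$ meets $X$ for every $i\in B$.
\item Some $A\in\cA$ includes every generic era that is disjoint from $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each statement is forced by a dense set of conditions.

(1) Given $p$, take a $B$-fan in $p$ with $B$ $1$-large. Choose a member $\rho$ of the fan one entry at a time. At each splitting node $\sigma$, pick a successor $\tau$ such that $(\last\sigma,\last\tau]$ meets $X$. Then $p|\rho$ forces the statement.

(2) Given $p$, take a regular $q\le p$. Apply the spacing construction so that every interval $(N_j,N_{j+1}]$ meets $X$. Since $\cA$ is groupwise dense, there is an infinite $J\subseteq\{2,3,\ldots\}$ with
\[
A:=[1,N_0]\cup\bigcup_{j\in J}(N_j,N_{j+1}]\in\cA .
\]
By \eqref{eq_space}, the eras of any branch of $q_J$ are of three kinds. Those determined by $\sigma_0$ lie in $[1,N_0]$. Those determined between $\tau_l$ and $\sigma_{l+1}$ lie in $(N_{j_l},N_{j_l+1}]$. Eras of these two kinds are included in $A$. Every other era has the form $(\last\sigma_l,\last\tau_l]$. It includes $(N_{j_l-1},N_{j_l}]$ and so meets $X$. Hence $q_J$ forces the statement.
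\end{proof}

\subsection*{The iteration}

We quote two standard results. Let $M_0$ satisfy ZFC and CH. Let $(\mathbb P_\alpha)_{\alpha\le\omega_2}$ be a countable support iteration in which each iterand is forced to be proper and of size at most $2^{\aleph_0}$. Write $M_\alpha$ for the extension of $M_0$ by the first $\alpha$ stages.
\begin{description}
\item[Fact 1] \citep[Chapter III]{shelah1998book}; see also \citet{abraham2010}. The iteration is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, CH holds in $M_\alpha$. If $\alpha$ has uncountable cofinality, each real of $M_\alpha$ belongs to some $M_\beta$ with $\beta<\alpha$.
\item[Fact 2] \citep{blass1987}. If, in addition, each iterand is forced to preserve P-points, then every P-point of $M_0$ generates an ultrafilter in $M_{\omega_2}$.
\end{description}

\begin{proof}[Proof of Theorem \ref{thm_con}]
Start from a model $M_0$ of ZFC and CH, and iterate $\Q$, as defined in each intermediate model, $\omega_2$ times with countable support. By CH there is a P-point $\cU\in M_0$. By Lemmas~\ref{lem_proper} and~\ref{lem_ppoint}, both facts apply. In particular, $\cU$ generates an ultrafilter in $M_{\omega_2}$. Let $\cA$ be groupwise dense in $M_{\omega_2}$.

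We first use the usual reflection argument to find $\alpha<\omega_2$ such that $\cA\cap M_\alpha$ belongs to $M_\alpha$ and is groupwise dense there. Work in $M_0$ with a name $\dot\cA$ for $\cA$ that is forced to be groupwise dense. For $\beta<\omega_2$, fix $\aleph_1$ many $\mathbb P_\beta$-names that are forced to list all subsets of $\N$ and all era partitions in $M_\beta$. For each of these names $\dot x$ for a set, choose a maximal antichain of conditions deciding whether $\dot x\in\dot\cA$. For each of these names for a partition, choose a nice name for a member of $\dot\cA$ that is a union of infinitely many of its eras. By the chain condition, at most $\aleph_1$ conditions are involved. They have countable supports, so they all lie in $\mathbb P_{f(\beta)}$ for some $f(\beta)<\omega_2$.

Choose $\alpha<\omega_2$ of cofinality $\omega_1$ with $f(\beta)<\alpha$ for all $\beta<\alpha$. Every subset of $\N$ and every era partition in $M_\alpha$ appears at an earlier stage. The chosen antichains therefore compute $\cA\cap M_\alpha$ from the $\mathbb P_\alpha$-generic filter. The chosen nice names witness property (b) in $M_\alpha$, and property (a) is inherited from $\cA$. So $\alpha$ is as desired.

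Let $(I_i)$ be the generic eras added over $M_\alpha$ at the next stage. Take any state $s$ in $M_{\omega_2}$, and put
\[
C=\bigcup\{I_i:s\in H_i\}.
\]
For every $X\in\cU$, Lemma~\ref{lem_generic}(1) gives a $1$-large set $B$ such that $I_i$ meets $X$ for all $i\in B$. Since $s\in H_i$ for some $i\in B$, the set $C$ meets $X$. As $\cU$ generates an ultrafilter, it follows that $C$ includes some $X\in\cU$.

Every era $I_i$ with $s\notin H_i$ is disjoint from this $X$. Apply Lemma~\ref{lem_generic}(2) in $M_\alpha$ to $X$ and $\cA\cap M_\alpha$. It shows that $\bigcup\{I_i:s\notin H_i\}$ is included in a member of $\cA$, and so belongs to $\cA$ by (a). Since $s$ was arbitrary, REP holds in $M_{\omega_2}$.
\end{proof}

\end{document}
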